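\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\allowdisplaybreaks

\begin{document}
\title{Sharp growth conditions for hotspot formation in\\
thermoviscoelasticity with temperature-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a Kelvin--Voigt model in which viscosity and stiffness are proportional to a nondecreasing function $\gamma$ of the temperature. In one dimension, the condition $\int_0^\infty d\xi/\gamma(\xi)<\infty$ is shown to be necessary and sufficient for the occurrence of finite-time blow-up. Without thermal dilation this needs no further assumption on $\gamma$. For regularly behaved $\gamma$ it holds for a large class of dilation laws, which contains the linear one if $\gamma$ grows at least linearly. In arbitrary dimensions, blow-up is obtained for linear dilation and every superlinear power $\gamma$, whereas all solutions are global if $\gamma$ is regularly behaved, $\gamma(\xi)=o(\xi/\ln^3\xi)$, and the dilation is $O(\sqrt\gamma)$.\\[5pt]
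{\bf Key words:} thermoviscoelasticity; blow-up; global existence; Osgood condition\\
{\bf MSC 2020:} 74H35 (primary); 35B44, 35B33, 74F05, 74H20 (secondary)
\end{abstract}

\section{Introduction}
For one-dimensional thermoviscoelastic materials whose viscosity is independent of temperature, results on global smooth solvability go back to \cite{Daf,DH}. In certain piezoceramics, however, both viscosity and stiffness increase with temperature (see the discussions in \cite{CLW,W}). This leads to the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_{tt}=\na\cdot(\gamma(\Theta)\na u_t)+a\na\cdot(\gamma(\Theta)\na u)+\na\cdot f(\Theta), & x\in\Om,\ t>0,\\[1mm]
\Theta_t=D\Delta\Theta+\gamma(\Theta)|\na u_t|^2+f(\Theta)\cdot\na u_t, & x\in\Om,\ t>0,\\[1mm]
u=0,\quad \partial_\nu\Theta=0, & x\in\pO,\ t>0,\\[1mm]
(u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x), & x\in\Om,
\end{array}\right.
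\end{equation}
for a scalar displacement $u$ and the temperature $\Theta$. The function $f$ describes thermal dilation, the standard law being $f(\xi)=\xi f_\star$.

Winkler \cite[Theorems 1.3 and 1.4]{W} discovered that $\Theta$ may blow up if $\gamma$ is nondecreasing with
\begin{equation}\label{O}
\int_0^\infty\frac{d\xi}{\gamma(\xi)}<\infty,
\end{equation}
and if for some $\Lambda>0$,
\begin{equation}\label{F1}
|f(\xi)|^2\le\Lambda\gamma(\xi)\qquad\mbox{for all }\xi\ge0.
\end{equation}
More precisely, blow-up occurs by a given time $T$ if
\begin{equation}\label{Wc}
\io|\na u_0|^2\ge C\io u_0^2+C\io u_{0t}^2+C
\end{equation}
with a suitable $C$ independent of $D$, and also if $u_0\not\equiv0$ and $\Theta_0$ is sufficiently large. For $\gamma(\xi)=(1+\xi)^\mu$ and linear $f\not\equiv0$, the condition \eqref{F1} requires $\mu\ge2$.

In the opposite direction, the closest result appears to be that of Meyer and Winkler \cite{MW}. For $n=1$, $f\equiv0$ and Neumann conditions for $u$, they obtain global classical solutions if $D(\gamma+D)\gamma''+2\gamma\gamma'^2\le0$, which allows at most logarithmic growth of $\gamma$. The one-dimensional results in \cite{Mey,WJEE} concern bounded viscosities and a temperature-independent stiffness. For $n\ge2$, we know only of classical solutions for small data \cite{CW} and of generalized solutions for bounded coefficients \cite{CLW}.

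\medskip\noindent
{\bf Main results.}\quad
We examine to what extent \eqref{O} is necessary for blow-up, and how far \eqref{F1} can be relaxed. Throughout, $\Om\subset\R^n$ is a smoothly bounded domain, $a>0$, $D>0$,
\[
\gamma\in C^2([0,\infty)),\quad\gamma>0,\quad\gamma'\ge0,\qquad f\in C^2([0,\infty);\R^n),\quad f(0)=0.
\]
By initial data we always mean $u_0\in C^2(\bom)$ and $u_{0t},\Theta_0\in\bigcup_{\beta\in(0,1)}C^{1+\beta}(\bom)$ such that $\Theta_0\ge0$ in $\Om$ and $u_0=u_{0t}=\partial_\nu\Theta_0=0$ on $\pO$. We use the local theory from \cite[Propositions 1.1 and 1.2]{W}.

\begin{prop}\label{loc}
For all initial data there are $\tm\in(0,\infty]$ and a classical solution of \eqref{0} with $\Theta\ge0$ and
$u,u_t,\Theta\in C^{1,0}(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm))$, such that if $\tm<\infty$, then $\limsup_{t\nearrow\tm}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
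\end{prop}

Each of the following conditions, in which $\Lambda$ and $H$ are positive constants, is weaker than \eqref{F1}:
\begin{align}
|f(\xi)|^2&\le\Lambda(1+\xi)\gamma(\xi)&&\mbox{for all }\xi\ge0,\label{F2}\\
|f(\xi)|&\le H\gamma(\xi)&&\mbox{for all }\xi\ge0.\label{F3}
\end{align}
Linear $f$ satisfy both as soon as $\gamma$ grows at least linearly. Under \eqref{O} we have $\xi/\gamma(\xi)\le2\int_{\xi/2}^\infty1/\gamma\to0$ as $\xi\to\infty$, so that this is the case, and \eqref{F2} then implies \eqref{F3}.

\medskip\noindent
{\bf Blow-up in the presence of strong dilation.}\quad
In one dimension, $f$ may grow as fast as $\gamma$.

\begin{theo}\label{B1}
Let $n=1$ and $T>0$, and assume \eqref{O} and \eqref{F3}. Then there is $C>0$, independent of $D$, such that $\tm\le T$ for all initial data with $\|u_0\|_{L^\infty(\Om)}\ge C$. If also \eqref{F2} holds, then for each $\eta>0$ there is $C(\eta)>0$ such that $\tm\le T$ whenever $\|u_0\|_{L^\infty(\Om)}\ge\eta$ and $\Theta_0\ge C(\eta)$.
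\end{theo}

In any dimension, the two integrals on the right of \eqref{Wc} can be dropped, and linear $f$ can be admitted for all $\mu>1$.

\begin{theo}\label{Bn}
Let $n\ge1$, and assume either

(i) \eqref{O} and \eqref{F1}, or

(ii) \eqref{F2} and $\gamma(\xi)\ge\gamma_\star(1+\xi)^\mu$ for all $\xi\ge0$, with some $\gamma_\star>0$ and $\mu>1$.

\noindent
Then for all $T>0$ and $\eta>0$ there is $C>0$ such that $\tm\le T$ whenever $\|\na u_0\|_{L^2(\Om)}\ge C$, and also whenever $\|\na u_0\|_{L^2(\Om)}\ge\eta$ and $\Theta_0\ge C$. In case (i), $C$ is independent of $D$.
\end{theo}

For criteria that are uniform in $D$, the conditions \eqref{F3} in Theorem \ref{B1} and \eqref{F1} in Theorem \ref{Bn} are optimal.

\begin{prop}\label{opt}
Let $n=1$, $T>0$ and $C>0$, and assume \eqref{O}. If $f/\gamma$ is unbounded, then $\tm>T$ for some $D>0$ and some initial data with $\|u_0\|_{L^\infty(\Om)}\ge C$. If $f^2/\gamma$ is unbounded, then $\tm>T$ for some $D>0$ and some initial data fulfilling \eqref{Wc}.
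\end{prop}

\noindent
{\bf Absence of blow-up.}\quad
Our principal result is a converse of Theorem \ref{B1}. When $f\not\equiv0$, we exclude abrupt variations of $\gamma$ by requiring that
\begin{equation}\label{R}
\limsup_{\xi\to\infty}\frac{\xi\gamma'(\xi)}{\gamma(\xi)}<2
\qquad\mbox{and}\qquad
\limsup_{\xi\to\infty}\frac{\xi^2|\gamma''(\xi)|}{\gamma(\xi)}<\infty.
\end{equation}

\begin{theo}\label{G1}
Let $n=1$ and $\int_0^\infty d\xi/\gamma(\xi)=\infty$. Assume either that $f\equiv0$, or that \eqref{F2}, \eqref{F3} and \eqref{R} hold. Then $\tm=\infty$ for all initial data.
\end{theo}

Theorems \ref{B1} and \ref{G1} together give a dichotomy.

\begin{cor}
Let $n=1$, and assume either that $f\equiv0$, or that \eqref{F2}, \eqref{F3} and \eqref{R} hold. Then blow-up in finite time occurs for some initial data if and only if \eqref{O} holds.
\end{cor}

In higher dimensions we locate the threshold up to logarithmic factors.

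\begin{theo}\label{Gn}
Let $n\ge1$, assume \eqref{F1} and \eqref{R}, and suppose that
\begin{equation}\label{sub}
\frac{\gamma(\xi)\ln^3\xi}{\xi}\to0\qquad\mbox{as }\xi\to\infty.
\end{equation}
Then $\tm=\infty$ for all initial data.
\end{theo}

\noindent
{\bf Remark.}\quad
i) Let $\gamma(\xi)=(1+\xi)^\mu\ln^\beta(e+\xi)$ with $\mu,\beta\ge0$. Under \eqref{F1}, the exponent $\mu=1$ is critical in every dimension. If $n=1$, and if either \eqref{F1} holds or $f$ is linear and $\mu\ge1$, then blow-up occurs precisely when $\mu>1$ or $\mu=1<\beta$.

ii) We do not settle the range between \eqref{sub} and \eqref{O} when $n\ge2$, nor global existence for linear $f$ and sublinear $\gamma$. We also do not know whether \eqref{R} can be omitted.

iii) The substitution $v=u_t+au$ and the testing procedure in Lemma \ref{diss} are taken from \cite{W}. Lemma \ref{two} adapts Kruzhkov's doubling of variables, as developed in \cite{AC}. The functional in Lemma \ref{lin} is in the spirit of the interaction potentials used for conservation laws \cite{BB}. Controlling a quadratic heat source through H\"older continuity of the underlying potential, as in Section \ref{s5}, is familiar from the thermistor problem; see, e.g., \cite{LY}.

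\section{Preliminaries}
We write $\|\cdot\|_q$ for spatial $L^q$ norms and let $b:=\gamma(\Theta)$ and $v:=u_t+au$. Then $v=0$ on $\pO$ and
\begin{gather}
v_t=\na\cdot(b\na v+f(\Theta))+au_t,\label{v}\\
u(t)=e^{-a(t-s)}u(s)+\int_s^te^{-a(t-\tau)}v(\tau)\,d\tau\qquad(0\le s\le t<\tm).\label{u}
\end{gather}
Testing \eqref{v} by $v$ gives
\begin{equation}\label{en}
\frac{d}{dt}\io v^2+\io b|\na v|^2\le\io\frac{|f(\Theta)|^2}{b}+2a\io u_tv.
\end{equation}
If \eqref{F2} holds, we let $\theta:=e^{\Lambda t}(1+\Theta)$ and $Q:=\theta_t-D\Delta\theta$. By Young's inequality,
\begin{equation}\label{Q}
\tfrac12\big(\Lambda\theta+e^{\Lambda t}b|\na u_t|^2\big)\le Q\le\tfrac32\big(\Lambda\theta+e^{\Lambda t}b|\na u_t|^2\big)
\qquad\mbox{and}\qquad|\Theta_t-D\Delta\Theta|\le3Q.
\end{equation}
In particular, $\min_{\bom}\theta(\cdot,t)$ is nondecreasing. Testing the inequality $Q\ge0$ by $\chi^2/(K+\theta)$, where $K\ge0$ and $\chi\in C^1(\bom)$, we obtain
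\begin{equation}\label{log}
\frac D2\int_s^t\!\io\frac{\chi^2|\na\theta|^2}{(K+\theta)^2}\le\io\chi^2\ln\frac{K+\theta(t)}{K+\theta(s)}+2D(t-s)\io|\na\chi|^2.
\end{equation}
With the Neumann kernel $G$ of $\partial_t-D\Delta$,
\begin{equation}\label{duh}
\theta(x,t)=\io G(x,y,t-s)\theta(y,s)\,dy+\int_s^t\!\io G(x,y,t-\tau)Q(y,\tau)\,dy\,d\tau.
\end{equation}
We use the Gaussian bounds \cite{CK,CKO}: there is $c=c(\Om,D)>0$ such that
\begin{equation}\label{gauss}
c^{-1}t^{-\frac n2}e^{-c|x-y|^2/t}\le G(x,y,t)\le c\,t^{-\frac n2}e^{-|x-y|^2/(ct)}\qquad\mbox{for }x,y\in\bom,\ t\in(0,1].
\end{equation}
Finally, \eqref{R} yields $p\in(1,2)$ and $C>0$ such that, with $k:=1/\gamma$,
\begin{equation}\label{dbl}
\gamma(\lambda\xi)\le C\lambda^p\gamma(\xi)\quad\mbox{and}\quad|k^{(i)}(\xi)|\le\frac{Ck(\xi)}{(1+\xi)^i}\qquad\mbox{for }\lambda\ge1,\ \xi\ge0,\ i\in\{1,2\}.
\end{equation}
In that case $b\le\gamma(\theta)\le Cb$ on bounded time intervals.

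\section{Blow-up. Proofs of Theorems \ref{B1} and \ref{Bn} and Proposition \ref{opt}}
For $m\ge0$, let $\psi(m):=\int_m^\infty d\xi/\gamma(\xi)$ and $H_m:=\sup_{\xi\ge m}|f(\xi)|/\gamma(\xi)$. Under \eqref{O} and \eqref{F2}, both tend to zero as $m\to\infty$. The following variant of \cite[Lemma 3.1]{W} says that the strain cannot move far while the solution exists.

\begin{lem}\label{diss}
Assume \eqref{O} and \eqref{F3}. If $0\le s<t<\tm$ and $\Theta\ge m$ in $\Om\times[s,t]$, then
\[
\int_s^t\!\io|\na u_t|^2\le|\Om|\big(2\psi(m)+(t-s)H_m^2\big).
\]
\end{lem}
\begin{proof}
Since $\psi\ge0$, it suffices to integrate
\[
\frac d{dt}\io\psi(\Theta)=-D\io\frac{\gamma'(\Theta)}{b^2}|\na\Theta|^2-\io|\na u_t|^2-\io\frac{f(\Theta)}b\cdot\na u_t
\le-\frac12\io|\na u_t|^2+\frac{|\Om|H_m^2}2.\qedhere
\]
\end{proof}

\subsection{A two-point maximum principle in one dimension}\label{s31}
When $n=1$, we take $\Om=(0,L)$ and extend $u$ and $v$ as odd, and $\Theta$ as even, $2L$-periodic functions. By \eqref{v} we have $v_{xx}=0$ on $\pO$. Hence $v$ and $\Theta$ belong to $C^{2,1}(\R\times(0,\tm))$ and satisfy their equations on $\R$. The stress $\sigma:=bv_x+f(\Theta)$ fulfills $u_{tt}=\sigma_x$.

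With $\phi(s):=s(2L-s)$, we define a norm on continuous odd $2L$-periodic functions by
\[
[\vp]:=\sup_{0<y-x<2L}\frac1{\phi(y-x)}\int_x^y\vp.
\]
No modulus is needed here, since passing to the complementary interval $(y,x+2L)$ reverses the sign. We have $\frac1{2L}\|\vp\|_\infty\le[\vp]\le\frac1L\|\vp\|_\infty$.

\begin{lem}\label{two}
Let $n=1$, $0\le s<t<\tm$ and $|f(\Theta)|\le Hb$ in $\Om\times[s,t]$. Then with $\omega:=4\gamma(0)/L^2$,
\[
[v(t)]\le\frac H2+e^{-\omega(t-s)}[v(s)]+a\int_s^t[u_t(\tau)]\,d\tau.
\]
\end{lem}
\begin{proof}
Let $\kappa'=-\omega(\kappa-\frac H2)+a[u_t]$ with $\kappa(s)=\frac H2+[v(s)]$, so that $\kappa\ge\frac H2$. For $\eps>0$ and $0\le y-x\le2L$, set
\[
W(x,y,\tau):=\int_x^yv(\cdot,\tau)-\kappa(\tau)\phi(y-x)-\eps(1+\tau).
\]
This function is negative if $\tau=s$ or $y-x\in\{0,2L\}$. If it is not negative for all $\tau\le t$, then by periodicity it has a first zero, at which $W_\tau\ge0$, $W_{xx}\le0$ and $W_{yy}\le0$. Thus $v_x(x,\tau)\ge2\kappa$ and $v_x(y,\tau)\le-2\kappa$, whence $\sigma(y,\tau)-\sigma(x,\tau)\le-2\gamma(0)(2\kappa-H)$. As $\phi\le L^2$, we arrive at the contradiction
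\[
W_\tau\le-2\gamma(0)(2\kappa-H)+\omega\big(\kappa-\tfrac H2\big)\phi(y-x)-\eps\le-\eps.
\]
Letting $\eps\searrow0$ shows that $[v(t)]\le\kappa(t)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
Suppose that $\tm>T$ and that $\Theta\ge m\ge0$ in $\Om\times[0,T]$. By Lemma \ref{diss},
\[
R^2:=\int_0^T[u_t]^2\le\frac1L\int_0^T\!\io u_{xt}^2\le2\psi(m)+TH_m^2.
\]
Pick times $s\in(0,\frac T3)$ and $t\in(\frac{2T}3,T)$ at which $[u_t]\le\sqrt{3/T}\,R$. At both of them, $[v-au_0]\le(\sqrt{3/T}+a\sqrt T)R$. Lemma \ref{two} therefore gives
\[
a\big(1-e^{-\omega T/3}\big)[u_0]\le\frac{H_m}2+\big(2\sqrt{3/T}+3a\sqrt T\big)\sqrt{2\psi(m)+TH_m^2}.
\]
The choice $m=0$ proves the first claim. Under \eqref{F2} we may take $m=(e^{-\Lambda T}(1+\min\Theta_0)-1)_+$. The right-hand side then tends to zero as $\min\Theta_0\to\infty$, which proves the second.
\end{proof}

\subsection{Iterated heating in arbitrary dimensions}
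An almost frozen strain can only be sustained by a large thermal stress:

\begin{lem}\label{froz}
There is $\delta=\delta(a,\gamma(0),\Om)\in(0,1)$ with the following property. Let $I=[s,s+\tau]\subset[0,\tm)$ with $0<\tau\le1$, let $\Theta\ge m$ in $\Om\times I$, and let $X:=\|\na u(s)\|_2$. If $\int_I\io|\na u_t|^2\le\delta^2\tau^3X^2$, then
\[
\int_I\io\frac{|f(\Theta)|^2}b\ge\frac{a^2}8\gamma(m)\tau X^2.
\]
\end{lem}
\begin{proof}
Here $C$ depends only on $a$ and $\Om$. Choose $t_1$ in the first and $t_2$ in the last third of $I$ with $\|\na u_t(t_i)\|_2\le\sqrt3\,\delta\tau X$. On $I$, the function $y:=v-au(s)$ satisfies $\|\na y\|_2\le\|\na u_t\|_2+a\delta\tau^2X$. Hence $\|\na y(t_i)\|_2\le C\delta\tau X$ and $\int_I\|\na y\|_2^2\le C\delta^2\tau X^2$. With the Poincar\'e inequality, this yields
\[
\big|\|v(t_2)\|_2^2-\|v(t_1)\|_2^2\big|+2a\int_I\io|u_tv|\le C\delta\tau X^2,
\qquad
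\int_{t_1}^{t_2}\|\na v\|_2^2\ge\Big(\frac{a^2}6-C\delta^2\Big)\tau X^2.
\]
We integrate \eqref{en} over $(t_1,t_2)$, use $b\ge\gamma(m)\ge\gamma(0)$, and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bn}]
We may assume that $T\le1$. Suppose that $\tm>T$, and let $X_0:=\|\na u_0\|_2$.

In case (i), let $m:=(e^{-\Lambda}(1+\min\Theta_0)-1)_+$. For large $C$, either assumption on the data ensures that $|\Om|(2\psi(m)+H_m^2)\le\delta^2T^3X_0^2$ and $\frac{a^2}8\gamma(m)X_0^2>\Lambda|\Om|$. Lemmas \ref{diss} and \ref{froz}, applied on $[0,T]$, then contradict \eqref{F1}.

In case (ii), let $\underline\theta(t):=\min_{\bom}\theta(\cdot,t)$ and $Y(t):=X_0^2\underline\theta(t)^{\mu-1}$. Then $Y$ is nondecreasing, and under either assumption $Y(0)$ is as large as we wish if $C$ is large. Since $1+\Theta\ge e^{-\Lambda}\underline\theta(t)$ in $\Om\times[t,T]$, Lemma \ref{diss} provides $c_1>0$, independent of the data, with
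\[
\int_t^T\!\io|\na u_t|^2\le c_1\underline\theta(t)^{1-\mu}=\frac{c_1X_0^2}{Y(t)}.
\]
If $Y(0)\ge4c_1$, it follows that $\|\na u\|_2\ge X_0/2$ on $[0,T]$. Now suppose that
\begin{equation}\label{step}
t+2\tau\le T\qquad\mbox{and}\qquad\delta^2\tau^3Y(t)\ge4c_1.
\end{equation}
By Lemma \ref{froz} and \eqref{F2}, at some time in $[t,t+\tau]$ the integral $\io\theta$ is at least a fixed multiple of $X_0^2\underline\theta(t)^\mu$. Thus \eqref{duh} and \eqref{gauss} give $c_2>0$, again independent of the data, such that $\underline\theta(t+2\tau)\ge e^{-c_2/\tau}X_0^2\underline\theta(t)^\mu$. Equivalently,
\[
Y(t+2\tau)\ge e^{-(\mu-1)c_2/\tau}Y(t)^\mu.
\]
Let $t_0:=0$, $\tau_j:=2c_2/\ln Y(t_j)$ and $t_{j+1}:=t_j+2\tau_j$. For large $Y(0)$, induction shows that $(t_j,\tau_j)$ satisfies \eqref{step}, and that
\[
t_{j+1}\le\frac{4c_2}{\ln Y(0)}\cdot\frac{\mu+1}{\mu-1}\le T
\qquad\mbox{and}\qquad
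\ln Y(t_{j+1})\ge\frac{\mu+1}2\ln Y(t_j).
\]
Hence $Y$ is unbounded on $[0,T]$, which is impossible.
\end{proof}

\subsection{Optimality of the conditions on $f$}
\begin{proof}[Proof of Proposition \ref{opt}]
Let $\Theta_0\ge0$ be smooth and constant near $\pO$, and let
\begin{equation}\label{eq}
u_{0t}:=0,\qquad u_0(x):=\frac1a\int_0^x\frac{\sigma_0-f(\Theta_0)}{\gamma(\Theta_0)},
\end{equation}
where $\sigma_0\in\R$ is such that $u_0(L)=0$. These data form an equilibrium when $D=0$. We claim that $\tm>T$ for small $D>0$.

The functions $U:=u-u_0$, $y:=v-au_0$ and $\vartheta:=\Theta-\Theta_0$ solve
\[
U_t=y-aU,\qquad y_t=(by_x+g)_x+aU_t,\qquad\vartheta_t=D\vartheta_{xx}+D\Theta_{0xx}+q,
\]
with $g:=a(b-\gamma(\Theta_0))u_{0x}+f(\Theta)-f(\Theta_0)$ and $q:=bU_{xt}^2+f(\Theta)U_{xt}$. Let
\[
Y:=\|y_x\|_2^2+\|U_x\|_{H^1}^2+\|\vartheta\|_{H^1}^2,\qquad P:=\|y_{xx}\|_2+Y^{1/2}.
\]
As $y_x$ and $\Theta_x$ are bounded near $t=0$, testing by $-y_{xx}$ shows that $y_{xx}$ is square integrable up to $t=0$. Hence $Y(t)\to0$ as $t\searrow0$. While $Y\le1$, we have, with constants independent of $D$,
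\[
\|g_x\|_2\le cY^{\frac12},\quad\|y_x\|_\infty+\|U_{xt}\|_\infty\le cY^{\frac14}P^{\frac12},\quad\|U_{xt}\|_{H^1}\le cP,\quad\|q\|_{H^1}\le c(P+P^{\frac32}).
\]
Testing the equations for $y$ and $\vartheta$ by $-y_{xx}$ and $\vartheta-\vartheta_{xx}$, we find that
\[
Y'+2\gamma(0)\|y_{xx}\|_2^2\le c\big(Y^{\frac14}P^{\frac32}+Y^{\frac12}P+D\big).
\]
By Young's inequality, $Y'\le c(Y+D)$. For small $D$ we thus have $Y<1$ up to $\min\{T,\tm\}$, and Proposition \ref{loc} yields the claim.

Now insert in \eqref{eq} the step function $\Theta_0=\xi{\bf1}_{(\ell,L)}$, where $\ell:=\frac{L\gamma(0)}{2\gamma(\xi)}\le\frac L2$. Then $\sigma_0=\frac{L-\ell}{3L/2-\ell}f(\xi)$, and $u_0$ is piecewise affine with
\[
\|u_0\|_\infty=|u_0(\ell)|\ge\frac{L|f(\xi)|}{4a\gamma(\xi)},
\qquad
\io u_{0x}^2\ge\frac{2\gamma(\xi)}{L\gamma(0)}\|u_0\|_\infty^2\ge\frac{L}{8a^2\gamma(0)}\cdot\frac{f^2(\xi)}{\gamma(\xi)}.
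\]
Since $\gamma(\xi)\to\infty$, in either case the desired inequality holds strictly for a suitable large $\xi$. It persists under a sufficiently fine mollification of $\Theta_0$.
\end{proof}

\section{Global existence in one dimension. Proof of Theorem \ref{G1}}
We assume the hypotheses of Theorem \ref{G1} and suppose that $\tm<\infty$. By Proposition \ref{loc}, it suffices to show that $\Theta$ is bounded. From now on, constants may depend on the solution and on $\tm$.

By Lemma \ref{two}, \eqref{u} and Gronwall's lemma, $u$, $v$ and $u_t$ are bounded. We use the extensions from Section \ref{s31} and write
\[
\T:=\R/2L\mathbb Z,\qquad w:=v_x,\qquad z:=u_x,\qquad\Psi(\xi):=\int_0^\xi\frac{ds}{\gamma(s)}.
\]
For a fixed $t_0\in(0,\tm)$ with $\tm-t_0\le1$, we let $M(t):=\max_{\bom\times[t_0,t]}\Theta$ and $\Gamma(t):=\gamma(M(t))$.

The heat source $bu_{xt}^2$ is at most $2bw^2+2a^2bz^2$. We shall see that the first summand raises the temperature by only about $\sqrt\Gamma$, while the second is controlled by a pointwise bound for $z$.

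\subsection{An interaction estimate}
For $0<s<t<\tm$, consider
\begin{equation}\label{rho}
\rho_t=(b\rho)_{xx}+g\qquad\mbox{in }\T\times(s,t).
\end{equation}
Since $b$, $b_x$ and $b_{xx}$ are continuous, for $g\in L^2$ and $\rho(s)\in H^1$ there is a unique weak solution. It lies in $H^1((s,t);L^2)\cap L^2((s,t);H^2)$ and is therefore continuous. The function $w$ is such a solution, with $g=(f(\Theta))_{xx}+az_t$. The next estimates involve no derivatives of $b$.

\begin{lem}\label{lin}
Let $\rho$ solve \eqref{rho}, and let $A:=\|\rho(s)\|_1+\int_s^t\|g\|_1$. Then $\|\rho\|_1\le A$ on $[s,t]$, and $\ell(x):=\int_s^t(b|\rho|)(x,\tau)d\tau$ satisfies $\max\ell-\min\ell\le2LA$. If $b\le\Gamma$ in $\T\times(s,t)$ for some number $\Gamma$, then with $C=C(L)$,
\begin{equation}\label{inter}
\int_s^t\frac1{\sqrt{t-\tau}}\int_\T b\rho^2\,dx\,d\tau\le
\begin{cases}
C\sqrt\Gamma A^2&\mbox{if }t-s\le1/\Gamma,\\
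C\Gamma\sqrt{t-s}\,\|\rho(s)\|_2^2&\mbox{if }g\equiv0.
\end{cases}
\end{equation}
\end{lem}
\begin{proof}
As $\rho$ and $b\rho$ have the same sign, Kato's inequality gives
\begin{equation}\label{kato}
|\rho|_t\le(b|\rho|)_{xx}+|g|
\end{equation}
in the weak sense. Integration in space yields the $L^1$ bound. Integration in time shows that $\ell''\ge-|\rho(s)|-\int_s^t|g|$. Thus $\ell''$ is a measure on $\T$ with mass zero and total variation at most $2A$. Hence $|\ell'|\le2A$, which gives the second claim.

For $y\in\R$ and $\tau<t$, let
\[
\Phi(y,\tau):=\frac2{\sqrt\pi}\int_{|y|/\sqrt{8\Gamma(t-\tau)}}^\infty e^{-\xi^2}d\xi.
\]
For $y\ne0$ we have $\Phi_{yy}\ge0$ and $\Phi_\tau=-2\Gamma\Phi_{yy}$, while $\Phi_y(0\pm,\tau)=\mp(2\pi\Gamma(t-\tau))^{-1/2}$. Let $*$ denote convolution on $\R$, and let $\Phi_{yy}$ stand for the pointwise derivative. Then
\[
(\Phi*|\rho|)_{xx}=\Phi_{yy}*|\rho|-\frac{2|\rho|}{\sqrt{2\pi\Gamma(t-\tau)}}.
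\]
Testing \eqref{kato} by $\Phi*|\rho|$, we see that $I(\tau):=\int_\T|\rho|\,(\Phi*|\rho|)\ge0$ satisfies
\begin{align*}
I'+\frac4{\sqrt{2\pi\Gamma(t-\tau)}}\int_\T b\rho^2
&\le2\int_\T(b-\Gamma)|\rho|\,(\Phi_{yy}*|\rho|)+2\int_\T|g|\,(\Phi*|\rho|)\\
&\le2\|g\|_1\big\|\Phi*|\rho|\big\|_\infty.
\end{align*}
Now $\Phi\le1$, $\Phi$ decreases in $|y|$, and $\int_\R\Phi\,dy\le4\sqrt{\Gamma(t-s)}$. If $t-s\le1/\Gamma$, the periodization of $\Phi$ is therefore at most $2+2/L$. Then $\|\Phi*|\rho|\|_\infty\le CA$ and $I(s)\le CA^2$, and the first bound in \eqref{inter} follows. The second results from $I(s)\le4\sqrt{\Gamma(t-s)}\|\rho(s)\|_2^2$.
\end{proof}

The dilation term can be included by a dyadic decomposition in time.

\begin{lem}\label{heat}
Suppose that $\io f^2(\Theta)/b$ is bounded on $(0,\tm)$. Then $\|z\|_2$ is bounded, $z_t\in L^2(\T\times(0,\tm))$, and for each $\eps\in(0,\frac12)$ there is $C>0$ such that
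\[
\int_{t_0}^t\frac1{\sqrt{t-\tau}}\int_\T bw^2\,dx\,d\tau\le C\Gamma(t)^{\frac12+\eps}\qquad\mbox{for all }t\in(t_0,\tm).
\]
\end{lem}
\begin{proof}
By \eqref{en}, $bw^2$ is integrable over $\T\times(0,\tm)$, so that the statements on $z$ follow from \eqref{u}.

Fix $t$, and write $\Gamma=\Gamma(t)$ and $\mathcal N(\rho)^2:=\int_{t_0}^t(t-\tau)^{-1/2}\int_\T b\rho^2$. For $j\ge1$, let $\tau_j:=2^{-j}(t-t_0)$ and $I_j:=(t-2\tau_j,t-\tau_j)$. On $\T\times(t_0,t)$ we solve
\[
y_{0t}=(by_{0x})_x+au_t,\quad y_0(t_0)=v(t_0),
\qquad
y_{jt}=\big(by_{jx}+{\bf1}_{I_j}f(\Theta)\big)_x,\quad y_j(t_0)=0.
\]
With $\rho_j:=y_{jx}$ we have $w=\sum_{j\ge0}\rho_j$, the sum being locally finite on $[t_0,t)$. Testing by $y_j$ gives $\int_{t_0}^t\int_\T b\rho_0^2\le C$, and $\int_{t_0}^t\int_\T b\rho_j^2\le C\tau_j$ for $j\ge1$.

The function $\rho_0$ solves \eqref{rho} with $g=az_t$, so that $\|\rho_0\|_1\le C$. Using the energy bound before the time $\max\{t_0,t-1/\Gamma\}$ and \eqref{inter} afterwards, we obtain $\mathcal N(\rho_0)^2\le C\sqrt\Gamma$.

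For $j\ge1$, the energy bound provides $s_j\in(t-\tau_j,t-\tau_j/2)$ with $\|\rho_j(s_j)\|_2\le C$. On $(s_j,t)$, $\rho_j$ solves \eqref{rho} with $g\equiv0$, and so $\|\rho_j\|_1\le C$ there. Splitting the time integral at $\max\{s_j,t-1/\Gamma\}$ yields $\mathcal N(\rho_j)^2\le C\sqrt{\tau_j}+C\sqrt\Gamma$. Splitting it at $s_j$ and using the second bound in \eqref{inter} yields $\mathcal N(\rho_j)^2\le C\sqrt{\tau_j}+C\Gamma\sqrt{\tau_j}$. As $\Gamma\ge\gamma(0)$, we conclude that
\[
\mathcal N(\rho_j)^2\le C\sqrt\Gamma\min\big\{1,\sqrt{\Gamma\tau_j}\big\}\le C\Gamma^{\frac12+\eps}2^{-j\eps}.
\]
The triangle inequality for $\mathcal N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G1} when $f\equiv0$]
Let $S_\eps(\xi):=\xi/\sqrt{\xi^2+\eps^2}$. Testing \eqref{v} by $S_\eps(v)$ gives $\int_{t_0}^t\io bS_\eps'(v)v_x^2\le C$ for $\eps\in(0,1)$ and $t<\tm$. At any time at which $v_x(0,\cdot)\ne0$, and for all small $\delta>0$,
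\[
\io bS_\eps'(v)v_x^2\ge|S_\eps(v(\delta,\cdot))|\min_{[0,\delta]}b|v_x|\to\min_{[0,\delta]}b|v_x|\qquad\mbox{as }\eps\searrow0.
\]
By Fatou's lemma, $\int_{t_0}^t(b|w|)(0,\tau)d\tau\le C$. Lemma \ref{lin}, applied to $\rho=w$ and $g=az_t$, extends this bound from $x=0$ to all $x$. In view of \eqref{u}, $z$ is bounded.

Consequently, $\Theta_t-D\Theta_{xx}\le2bw^2+C\Gamma(t)$. Duhamel's formula, \eqref{gauss} and Lemma \ref{heat} now provide $c>0$ such that
\[
P(t):=M(t)-c-c\,\Gamma(t)^{\frac34}-c\int_{t_0}^t\Gamma\le0\qquad\mbox{for all }t\in[t_0,\tm).
\]
The functions $M$ and $\Gamma$ are nondecreasing and locally Lipschitz continuous. Therefore
\[
\Psi(M(t))-\Psi(M(t_0))-3c\gamma(0)^{-\frac14}-c
\le\int_{t_0}^t\frac{P'}\Gamma
=\frac P\Gamma\bigg|_{t_0}^t+\int_{t_0}^t\frac{P\Gamma'}{\Gamma^2}
\le-\frac{P(t_0)}{\Gamma(t_0)}.
\]
Since $\Psi(\infty)=\infty$, $M$ is bounded.
\end{proof}

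\subsection{A pointwise bound for the strain in the presence of dilation}
In the rest of this section we assume \eqref{F2}, \eqref{F3} and \eqref{R}. The next lemma shows that the strain at a point changes little while the temperature there fails to double.

\begin{lem}\label{cyl}
There is $C>0$ with the following property. Let $x_0\in\R$, $K\ge1$, $r\in(0,1]$, $t_\star\in(2r^2,\tm)$ and $J=[s_1,s_2]\subset[t_\star-2r^2,t_\star-r^2]$. If $\theta(x_0,t_\star)\le2K$ and $\theta(x_0,\cdot)\ge K$ on $J$, then
\[
\Big|\int_Jw(x_0,s)\,ds\Big|\le Cr\sqrt{\frac K{\gamma(K)}}+Cr^2(1+Z),\qquad\mbox{where }Z:=\sup_{\R\times J}|z|.
\]
\end{lem}
\begin{proof}
Let $B_r:=(x_0-r,x_0+r)$ and $E(x,t):=(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$. Representing $\theta(x_0,t_\star)$ by Duhamel's formula on $\R$ and using $Q\ge0$, we find that
\begin{equation}\label{c1}
\sup_{s\in J}\int_{B_{2r}}\theta(\cdot,s)+\int_J\int_{B_{2r}}Q\le CKr.
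\end{equation}
The inequality \eqref{log} also holds on $\R$ for compactly supported $\chi$. With a cutoff between $B_r$ and $B_{2r}$, it shows that
\begin{equation}\label{c2}
\int_J\int_{B_r}\beta^2\le Cr,\qquad\mbox{where }\beta:=\frac1r+\frac{|\theta_x|}{K+\theta}.
\end{equation}

Let $c_0:=e^{-\Lambda\tm}$. Fix a smooth $\eta$ with $\eta=0$ on $[0,c_0/2]$ and $\eta=1$ on $[c_0,\infty)$, and let $h(\xi):=k(\xi)\eta(\frac{1+\xi}K)$. By \eqref{dbl},
\[
|h^{(i)}(\Theta)|\le\frac C{(K+\theta)^i\max\{b,\gamma(K)\}}\qquad\mbox{for }i\in\{0,1,2\}.
\]
Take $\chi\in C_0^\infty(B_r)$ with $\chi(x_0)=1$ and $|\chi^{(i)}|\le Cr^{-i}$ for $i\le2$, and let $\zeta:=\chi h(\Theta)$. Then $\zeta=1/b$ on $\{x_0\}\times J$. Moreover,
\[
g:=\zeta_t-D\zeta_{xx}=\chi h'(\Theta)(\Theta_t-D\Theta_{xx})-D\chi h''(\Theta)\Theta_x^2-2D\chi'h'(\Theta)\Theta_x-D\chi''h(\Theta)
\]
satisfies $|g|\le C(Q/K+\beta^2)/\gamma(K)$ by \eqref{Q}. Since $\int_0^\infty|E_x(x,t)|dt=\frac1{2D}$ for $x\ne0$, Duhamel's formula gives
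\[
2D\int_J|\zeta_x(x_0,s)|\,ds\le\int_\R|\zeta(\cdot,s_1)|+\int_J\int_\R|g|.
\]
By \eqref{c1} and \eqref{c2}, it follows that
\begin{equation}\label{c3}
\sup_J\int_\R|\zeta|+\int_J\int_\R|g|+\int_J|\zeta_x(x_0,s)|\,ds\le\frac{Cr}{\gamma(K)}.
\end{equation}

We now test $u_{tt}=\sigma_x$ by $\zeta$ on $(x_0,\infty)$:
\[
\frac d{dt}\int_{x_0}^\infty u_t\zeta=-(\sigma\zeta+Du_t\zeta_x)\big|_{x=x_0}-\int_{x_0}^\infty(\sigma+Du_{xt})\zeta_x+\int_{x_0}^\infty u_tg.
\]
On $\{x_0\}\times J$ we have $|\sigma\zeta-w|\le H$. Furthermore, $|\sigma+Du_{xt}|\le Cb(|u_{xt}|+1+Z)$, $|\zeta_x|\le C\beta/\max\{b,\gamma(K)\}$ and $bu_{xt}^2\le2Q$. As $u_t$ is bounded, integration over $J$ and \eqref{c3} yield
\[
\Big|\int_Jw(x_0,s)\,ds\Big|\le Hr^2+\frac{Cr}{\gamma(K)}+C\int_J\int_{B_r}\beta\Big(\sqrt{Q/\gamma(K)}+1+Z\Big).
\]
The claim follows from the Cauchy--Schwarz inequality, \eqref{c1} and \eqref{c2}.
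\end{proof}

Summing over the temperature levels, we obtain a bound in terms of $N(t):=\|\theta(t)\|_\infty$.

\begin{lem}\label{strain}
If $t_0$ is close enough to $\tm$, then $\|z(t)\|_\infty^2\le C\Psi(N(t))$ for all $t\in[t_0,\tm)$.
\end{lem}
\begin{proof}
Fix $x_0$ and $t$, and let $Z:=\sup_{\R\times[t_0,t]}|z|$. For $j\ge0$, let $s_j$ be the largest $s\in[t_0,t]$ with $\theta(x_0,s)\le2^j$, and $s_j:=t_0$ if there is none. Then $s_0=t_0$, and $s_{j_\star}=t$ for the least $j_\star$ with $\theta(x_0,t)\le2^{j_\star}$.

If $j<j_\star$ and $\tau_j:=s_{j+1}-s_j>0$, then $\theta(x_0,s_{j+1})\le2^{j+1}$ and $\theta(x_0,\cdot)\ge2^j$ on $[s_j,s_{j+1}]$. Given $t'\in[t_0,t]$, we apply Lemma \ref{cyl} with $K=2^j$, $t_\star=s_{j+1}$, $r^2=2^{-i}\tau_j$ and $J=[t_\star-2r^2,t_\star-r^2]\cap[t_0,t']$, and sum over $i\ge1$ and $j$. Since $\sum_j\tau_j=t-t_0\le1$ and $\sum_{j<j_\star}2^j/\gamma(2^j)\le2\Psi(2^{j_\star-1})\le2\Psi(N(t))$, this gives
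\[
\Big|\int_{t_0}^{t'}w(x_0,s)\,ds\Big|
\le C\sum_{j<j_\star}\Big\{\sqrt{\frac{\tau_j2^j}{\gamma(2^j)}}+\tau_j(1+Z)\Big\}
\le C\sqrt{\Psi(N(t))}+C(t-t_0)(1+Z).
\]
As $z_t=w-az$, we infer that $Z\le\|z(t_0)\|_\infty+C\sqrt{\Psi(N(t))}+C(\tm-t_0)(1+Z)$, with $C$ independent of $t_0$. It remains to choose $t_0$ with $C(\tm-t_0)\le\frac12$ and to note that $\Psi(N)\ge\Psi(1)>0$.
\end{proof}

\subsection{Conclusion}
We fix $t_0$ as in Lemma \ref{strain}. The factor $\Psi$ appearing there is affordable, because $R:=\gamma\Psi$ satisfies $1/R=(\ln\Psi)'$ and hence $\int_1^\infty d\xi/R(\xi)=\infty$.

\begin{lem}\label{mass}
With $p\in(1,2)$ from \eqref{dbl}, we have $\sup_{t<\tm}\io\theta<\infty$ and $\int_{t_0}^{\tm}N^p<\infty$.
\end{lem}
\begin{proof}
Since $R(\xi)\ge\xi$, it follows from \eqref{Q}, Lemma \ref{strain}, \eqref{en} and \eqref{F2} that
\begin{equation}\label{m1}
Q\le c_1bw^2+c_1\gamma(\theta)\Psi(N)\qquad\mbox{and}\qquad\int_s^t\!\io bw^2\le C+C\int_s^t\!\io\theta
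\end{equation}
for $t_0\le s<t<\tm$. Given $\eps\in(0,1)$, let $\tau(K):=\eps K/R(K)\le\eps$ and $A(K):=K\sqrt{\tau(K)}$. By \eqref{dbl} and the concavity of $\Psi$, we have $A(\lambda K)^2\ge\lambda^{2-p}A(K)^2/C$ for $\lambda\ge1$. Hence $A(K)\to\infty$ as $K\to\infty$, and we can fix $\lambda\ge2$ such that $A(\lambda K)\ge2A(K)$ for all $K>0$.

We claim that if first $\eps$ is chosen small and then $K_0$ large, the following holds for all $K\ge K_0$ and $s\in[t_0,\tm)$. If $\io(\theta(s)-K)_+\le A(K)$, then
\begin{equation}\label{m2}
\io(\theta(t)-2K)_+\le2A(K)\quad\mbox{and}\quad\int_s^tN^p\le CK^p\qquad\mbox{for }s\le t\le s+\tau(K),\ t<\tm.
\end{equation}
To see this, write $\tau=\tau(K)$, $A=A(K)$ and $P:=1+N/K$, so that $\Psi(N)\le P\Psi(K)$. Let
\[
\overline\theta(t):=K+c_1\gamma(4K)\Psi(K)\int_s^tP,
\]
and let $\vp\ge0$ be the mild solution of the Neumann problem
\[
\vp_t-D\vp_{xx}=c_1bw^2+c_1\Psi(K)P\gamma(\theta){\bf1}_{\{\theta>4K\}},\qquad\vp(s)=(\theta(s)-K)_+.
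\]
By \eqref{m1}, $\theta\le\overline\theta+\vp$. Consider $t\le s+\tau$ such that $\overline\theta\le2K$ and $\io\vp\le2A$ on $[s,t]$. By \eqref{gauss} and Minkowski's inequality,
\[
\Big(\int_s^t\|\vp\|_\infty^p\Big)^{\frac1p}\le C\tau^{\frac1p-\frac12}\io\vp(t)\le CK\tau^{\frac1p}.
\]
Hence $\int_s^tP^p\le C\tau$, and so $\overline\theta(t)\le K+CR(K)\tau=K+C\eps K$. Where $\theta>4K$ we have $\theta\le2\vp$, and therefore $\gamma(\theta)\le C\gamma(K)P^{p-1}\vp/K$. Together with \eqref{m1}, this gives
\[
\io\vp(t)\le A+C+C\tau K+C\frac{R(K)}KA\int_s^tP^p\le A+C+C\sqrt\eps A.
\]
All constants here are independent of $\eps$, $K$ and $s$. For small $\eps$ and large $K_0$, both assumed bounds are thus strictly improved, and \eqref{m2} follows by continuity.

We enlarge $K_0$ so that $K_0\ge N(t_0)$. Starting from $s=t_0$, we can then apply \eqref{m2} successively with $K=\lambda^jK_0$, $j\ge0$. Since
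\[
\sum_{j\ge0}\tau(\lambda^jK_0)\ge\frac\eps{\lambda-1}\int_{K_0}^\infty\frac{d\xi}{R(\xi)}=\infty,
\]
finitely many steps cover $[t_0,\tm)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{G1} in the remaining case]
By Lemma \ref{mass} and \eqref{F2}, Lemma \ref{heat} applies. In particular, $\|z\|_2$ is bounded, so that $\io Q\le C\io bw^2+CN^p$. Let $\overline N(t):=\max_{[t_0,t]}N$ and fix $\delta\in(p-1,\frac p2)$. As $p/\delta>2$, H\"older's inequality and Lemma \ref{mass} show that $\int_{t_0}^t(t-\tau)^{-1/2}N^\delta(\tau)\,d\tau\le C$. Thus \eqref{duh}, \eqref{gauss} and Lemma \ref{heat} give
\[
\overline N(t)\le C+C\overline N(t)^{p(\frac12+\eps)}+C\overline N(t)^{p-\delta}\qquad\mbox{for all }t\in(t_0,\tm).
\]
For small $\eps$, both exponents are less than $1$. Hence $\theta$ is bounded.
\end{proof}

\section{Global existence in arbitrary dimensions. Proof of Theorem \ref{Gn}}\label{s5}
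We assume the hypotheses of Theorem \ref{Gn} and again suppose that $\tm<\infty$. For $x\in\bom$, let
\[
\Om_r(x):=\{y\in\bom:|y-x|\le r\},\qquad P_r(x,t):=\Om_r(x)\times[t-r^2,t].
\]

\subsection{Local estimates for $\na v$}
\begin{lem}
The functions $u$, $v$ and $u_t$ are bounded in $\Om\times(0,\tm)$.
\end{lem}
\begin{proof}
Let $y$ solve $y_t=\na\cdot(b\na y+f(\Theta))$ with zero initial and boundary values. For $l\ge0$, let $m(l)$ be the space-time measure of $\{y>l\}$. Testing by $(y-l)_+$ and using \eqref{F1}, we find that
\[
\sup_t\io(y-l)_+^2+\gamma(0)\int_0^{\tm}\!\io|\na(y-l)_+|^2\le2\Lambda m(l).
\]
The parabolic embedding into $L^{2(n+2)/n}$ gives $(l'-l)^2m(l')^{n/(n+2)}\le Cm(l)$ for $l'>l$. By Stampacchia's iteration lemma, $y\le C$, and likewise $-y\le C$. The maximum principle for $v-y$ now yields $\|v(t)\|_\infty\le C+a\int_0^t\|u_t\|_\infty$. We conclude by \eqref{u} and Gronwall's lemma.
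\end{proof}

\begin{lem}\label{cacc}
Let $x\in\bom$, $r>0$ and $0\le s<t<\tm$.

(i) If $\theta\le M$ in $\Om\times[s,t]$ with $M\ge e$, then $\int_s^t\int_{\Om_r(x)}|\na v|^2\le C(t-s)r^{n-2}+Cr^n\ln M$.

(ii) If $t-s\le r^2$ and $b\le\Gamma$ in $\Om_{2r}(x)\times[s,t]$, then $\int_s^t\int_{\Om_r(x)}b|\na v|^2\le C\Gamma r^n$.

(iii) For each $\lambda\ge1$ there are $\alpha\in(0,1)$ and $C>0$ such that if $\rho^2<\min\{1,t\}$ and $\max b\le\lambda\min b$ on $P_\rho(x,t)$, then $\iint_{P_r(x,t)}|\na v|^2\le Cr^n(r/\rho)^\alpha$ for all $r\le\rho/4$.
\end{lem}
\begin{proof}
Let $\chi\in C_0^\infty(B_{2r}(x))$ satisfy $0\le\chi\le1$, $|\na\chi|\le2/r$ and $\chi=1$ on $B_r(x)$.

(i) By \eqref{F1}, $q:=\Theta_t-D\Delta\Theta\ge-\Lambda/4$. We have
\begin{align*}
\frac12\frac d{dt}\io\chi^2k(\Theta)v^2={}&-\io(b\na v+f(\Theta))\cdot\na(\chi^2k(\Theta)v)+a\io\chi^2k(\Theta)vu_t\\
&-\frac D2\io\na\Theta\cdot\na(\chi^2k'(\Theta)v^2)+\frac12\io\chi^2k'(\Theta)v^2q.
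\end{align*}
Here $k'\le0$, $|f(\Theta)|\le Cb$ and $b|k^{(i)}(\Theta)|\le C\theta^{-i}$. By Young's inequality, the right-hand side is therefore at most
\[
-\frac12\io\chi^2|\na v|^2+C\io\Big(\chi^2\frac{|\na\theta|^2}{\theta^2}+|\na\chi|^2+\chi^2\Big).
\]
We integrate in time and use \eqref{log} with $K=0$.

(ii) Let $|l|\le\sup|v|$, with $l=0$ if $B_{2r}(x)$ meets $\pO$. If $b\le\Gamma$ in $\Om_{2r}(x)\times[s,t]$, testing \eqref{v} by $\chi^2(v-l)$ gives
\begin{equation}\label{ca}
\int_s^t\!\int_{\Om_r(x)}b|\na v|^2\le Cr^n\Big\{\Big(1+\frac{\Gamma(t-s)}{r^2}\Big)\sup_{\Om_{2r}(x)\times[s,t]}|v-l|^2+t-s\Big\}.
\end{equation}
Taking $l=0$ proves (ii).

(iii) Let $\Gamma:=\max_{P_\rho(x,t)}b$, $\eps:=\gamma(0)/\Gamma\le1$ and $t'\in[t-r^2,t]$. For $|y|<1$ and $-\frac12<\tau\le0$, the bounded function $\tilde v(y,\tau):=v(x+\rho y,t'+\eps\rho^2\tau)$ solves
\[
\tilde v_\tau=\na\cdot(\eps b\na\tilde v+\eps\rho f(\Theta))+\eps\rho^2au_t
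\]
in the rescaled domain. Here $\gamma(0)/\lambda\le\eps b\le\gamma(0)$, and both inhomogeneities are uniformly bounded. Moreover, $\tilde v$ vanishes on the rescaled boundary, which satisfies a uniform exterior density condition. Under these conditions, the De Giorgi--Nash--Moser theorem \cite[Theorem III.10.1]{LSU} gives a local H\"older estimate up to the boundary, with exponent and constant depending only on these bounds.

Hence for some $\alpha\in(0,1)$, the oscillation of $v$ over $\Om_{2r}(x)\times[t'-\eps r^2,t']$ is at most $C(r/\rho)^{\alpha/2}$. By \eqref{ca},
\[
\int_{t'-\eps r^2}^{t'}\int_{\Om_r(x)}b|\na v|^2\le Cr^n(r/\rho)^\alpha.
\]
We cover $[t-r^2,t]$ by at most $2/\eps$ such intervals and use that $b\ge\gamma(0)/(\lambda\eps)$.
\end{proof}

The concentration of the strain will be measured by
\[
U(r,t):=\sup_{x\in\bom,\ s\in[0,t]}r^{2-n}\int_{\Om_r(x)}|\na u(\cdot,s)|^2,
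\qquad
\kappa(\rho,t):=\int_0^\rho U(r,t)\frac{dr}r.
\]
Locally uniformly in $t<\tm$ we have $U(r,t)=O(r^2)$, so that $\kappa$ is finite and continuous. Since $U(r,t)\le CU(r',t)$ for $r\le r'\le2r$, we have $\sum_{i\ge1}U(2^{-i}\rho,t)\le C\kappa(\rho,t)$. By \eqref{u} and Lemma \ref{cacc} (i),
\begin{equation}\label{U}
U(r,t)\le C(1+r^2\ln M)\qquad\mbox{if $M\ge e$ and $\theta\le M$ in }\Om\times[0,t].
\end{equation}

\subsection{Hot points have hot neighborhoods}
\begin{lem}\label{hot}
There are $\rho_0\in(0,\frac12)$, $c_\star>0$ and $C_\star>0$ with the following property. Let $x_0\in\bom$, $\rho\in(0,\rho_0]$, $t_0\in(\rho^2,\tm)$, $M\ge e$ and $S\ge1$. Suppose that $\theta\le M$ in $\Om\times[0,t_0]$, that $\theta(x_0,t_0)\ge S/2$, and that
\begin{gather}
\theta(y,s)\le S\Big(1+\frac{|y-x_0|}\rho\Big)\qquad\mbox{for }y\in\bom,\ s\in[t_0-\rho^2,t_0],\label{h1}\\
S\ge C_\star\gamma(S)\big(1+\rho^2\ln M+\kappa(\rho,t_0)\big).\label{h2}
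\end{gather}
Then $\|\theta(t_0-\rho^2)\|_\infty\ge S/4$, and $\theta\ge c_\star S$ in $\Om_\rho(x_0)\times\big([t_0-\frac{\rho^2}2,t_0+\rho^2]\cap[0,\tm)\big)$.
\end{lem}
\begin{proof}
For $d\in(0,\rho]$, let $m(d):=\io G(x_0,y,d^2)\theta(y,t_0-d^2)\,dy$. This function is continuous, with $m(0+)=\theta(x_0,t_0)$. Note that \eqref{h1} also holds with $d$ in place of $\rho$.

By \eqref{h1} and \eqref{gauss}, there is $\lambda_0=\lambda_0(\Om,D)$ such that the region $|y-x_0|>\lambda_0d$ contributes at most $S/8$ to $m(d)$. If $m(d)\ge S/4$, we therefore have $\int_{\Om_{\lambda_0d}(x_0)}\theta(\cdot,t_0-d^2)\ge Sd^n/C$. Then \eqref{duh} and the lower bound in \eqref{gauss} give $c_\star=c_\star(\Om,D)$ such that
\begin{equation}\label{h3}
\theta\ge c_\star S\qquad\mbox{in }\Om_d(x_0)\times\big([t_0-\tfrac{d^2}2,t_0+d^2]\cap[0,\tm)\big).
\end{equation}
It thus suffices to show that $m(\rho)>S/4$.

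Otherwise, $m(d)=S/4$ for some $d\le\rho$. By \eqref{h1}, \eqref{h3} and \eqref{dbl}, $b/\gamma(S)$ then lies between fixed positive constants on $P_{d/2}(x_0,t_0)$. For $r>d/8$ we have $\theta\le CSr/d$ and $b\le C\gamma(S)(r/d)^2$ in $\Om_{2r}(x_0)\times[t_0-d^2,t_0]$. Let
\[
F(r):=r^{-n}\int_{t_0-\min\{r,d\}^2}^{t_0}\int_{\Om_r(x_0)}Q.
\]
Since $Q\le C(\theta+b|\na v|^2+b|\na u|^2)$, parts (iii) and (ii) of Lemma \ref{cacc} and \eqref{U} yield
\[
F(r)\le\begin{cases}
CSr^2+C\gamma(S)\big((r/d)^\alpha+U(r,t_0)\big)&\mbox{if }r\le d/8,\\[1mm]
C(r/d)^2\big\{Sd^2+\gamma(S)(1+d^2\ln M)\big\}&\mbox{if }r>d/8.
\end{cases}
\]
If $(y,s)\in P_r(x_0,t_0)\setminus P_{r/2}(x_0,t_0)$ and $0<t_0-s\le d^2$, then $G(x_0,y,t_0-s)\le Cr^{-n}e^{-r^2/(Cd^2)}$. Hence by \eqref{duh},
\[
\frac S4\le\theta(x_0,t_0)-m(d)\le C\sum_{i\in\mathbb Z}e^{-4^i/C}F(2^id)\le CS\rho_0^2+C\gamma(S)\big(1+\rho^2\ln M+\kappa(\rho,t_0)\big).
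\]
For small $\rho_0$ and large $C_\star$, this contradicts \eqref{h2}.
\end{proof}

As a consequence, around every point $b$ is comparable to a constant on a cylinder of controlled size.

\begin{lem}\label{dec}
There are $\alpha\in(0,1)$, $A\ge1$ and $C>0$ with the following property. Let $M\ge e$, $R\in(0,\rho_0]$ and $t\in(R^2,\tm)$, and suppose that $\theta\le M$ in $\Om\times[0,t]$ and $\kappa(R,t)\le1$. Then
\[
\iint_{P_r(x,t)}|\na v|^2\le Cr^n(r/R')^\alpha\qquad\mbox{for all $x\in\bom$ and }r\le R':=Re^{-A\ln^2M}.
\]
\end{lem}
\begin{proof}
Let $R_i:=(4M)^{-i}R$ and $S_i:=\max_{P_{R_i}(x,t)}\theta\in[1,M]$ for $i\ge0$. There is $i\le\log_2M$ with $S_{i+1}\ge S_i/2$. Let $S:=S_i$ and $\rho:=2R_{i+1}=R_i/(2M)$, and pick $(x_0,t_0)\in P_{\rho/2}(x,t)$ with $\theta(x_0,t_0)\ge S/2$. Then \eqref{h1} holds. Indeed, if $|y-x_0|\le M\rho$ then $(y,s)\in P_{R_i}(x,t)$, and otherwise the right-hand side of \eqref{h1} exceeds $M$. Moreover, $\rho^2\ln M\le1$.

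By \eqref{sub}, we can fix $S_\star$ such that $\xi\ge3C_\star\gamma(\xi)$ for all $\xi\ge S_\star$. If $S\ge S_\star$, Lemma \ref{hot} shows that $c_\star S\le\theta\le S$ in $P_{\rho/2}(x,t)$. If $S<S_\star$, then $1\le\theta\le S_\star$ there. In both cases, \eqref{dbl} allows us to apply Lemma \ref{cacc} (iii) on $P_{\rho/2}(x,t)$ with a fixed $\lambda$. Finally, $\rho/8\ge R'$ for a suitable absolute constant $A$.
\end{proof}

\subsection{Conclusion}
The strain inherits these estimates through a time integration, which gains a small factor on short intervals. We iterate over intervals whose lengths have a divergent sum.

\begin{proof}[Proof of Theorem \ref{Gn}]
Fix $t_\star\in(0,\tm)$ with $\tm-t_\star\le\rho_0^2$. For $j\ge j_0$, let
\[
M_j:=e^j,\qquad r_j:=e^{-Aj^3},\qquad r_j':=r_je^{-Aj^2},\qquad\tau_j:=\frac1{j\ln j}.
\]
Let $s_{j_0}:=t_\star$, $s_{j+1}:=s_j+\tau_j$ and $I_j:=[s_j,s_{j+1}]\cap[0,\tm)$. The integer $j_0$ will be large, and the constants below do not depend on it. We require from the outset that $r_{j_0}\le\rho_0$, $r_{j_0}^2<t_\star$ and $M_{j_0}>4\max_{\bom\times[0,t_\star]}\theta$. We claim that
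\begin{equation}\label{ind}
\max_{\bom\times[0,t]}\theta<M_j\quad\mbox{and}\quad\kappa(r_j,t)<1\qquad\mbox{for all $j\ge j_0$ and }t\in I_j.
\end{equation}
As $\sum\tau_j=\infty$, this will show that $\theta$ is bounded, contrary to Proposition \ref{loc}.

For large $j_0$, both inequalities hold when $j=j_0$ and $t=t_\star$. If they hold at $t=s_{j+1}$ with index $j$, they also hold there with index $j+1$. By induction and continuity, it therefore suffices to prove them at a given $t\in I_j$, assuming their non-strict versions at $t$ as well as \eqref{ind} for all smaller indices.

For $j_0\le i\le j$, let
\[
V_i(r):=\tau_i\sup_{x\in\bom}r^{2-n}\int_{I_i\cap[0,t]}\int_{\Om_r(x)}|\na v|^2.
\]
For $r\le r_i$, Lemma \ref{cacc} (i) gives $V_i(r)\le C\tau_i(\tau_i+ir^2)\le C\tau_i^2$. For $r\le r_i'$, we cover $I_i\cap[0,t]$ by at most $2\tau_i/r^2$ intervals $[t'-r^2,t']$ with $t'\in I_i\cap[0,t]$, and Lemma \ref{dec} gives $V_i(r)\le C\tau_i^2(r/r_i')^\alpha$. Since $r_j\le e^{-i}r_i'$ for $i<j$, we obtain
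\[
\int_0^{r_j}V_j(r)\frac{dr}r\le C\tau_j^2j^2=\frac C{\ln^2j},
\qquad
\int_0^{r_j}V_i(r)\frac{dr}r\le Ce^{-\alpha i}\quad\mbox{for }i<j.
\]
By \eqref{u} and the Cauchy--Schwarz inequality, $U(r,t)^{1/2}\le U(r,t_\star)^{1/2}+\sum_{i=j_0}^jV_i(r)^{1/2}$. Minkowski's inequality thus yields
\[
\kappa(r_j,t)^{\frac12}\le Cr_{j_0}+\frac C{\ln j_0}+C\sum_{i\ge j_0}e^{-\alpha i/2}<1
\]
if $j_0$ is large.

Finally, suppose that $\theta(x_0,t_0)=M_j$ for some $x_0\in\bom$ and $t_0\le t$. Then $t_0>t_\star$, and we let $\rho:=\sqrt{t_0-t_\star}\le\rho_0$. By \eqref{U},
\[
1+\rho^2\ln M_j+\kappa(\rho,t_0)\le2+j+C\int_{r_j}^1(1+jr^2)\frac{dr}r\le Cj^3.
\]
By \eqref{sub}, $M_j/(j^3\gamma(M_j))\to\infty$ as $j\to\infty$. For large $j_0$, Lemma \ref{hot} therefore applies with $S=M=M_j$ and gives $\|\theta(t_\star)\|_\infty\ge M_j/4$. This contradicts the choice of $j_0$ and proves \eqref{ind}.
\end{proof}

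\end{document}
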